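# Longest Palindromes in Streams: Space Bounds Tight up to Constant Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space needed to approximate the longest palindrome in a stream was known only up to a logarithmic factor. We determine it up to a constant factor, for additive error and for multiplicative error $1+\varepsilon\le 2$, as a function of both the alphabet size and the failure probability. For example, a constant-factor approximation over a binary alphabet needs $\Theta(\log^2 n)$ bits with failure probability $1/n$, but only $\Theta(\log n)$ bits with failure probability $1/3$. The first statement needs a new lower bound and the second a new algorithm.

## 1. Introduction

A string $S[1..n]$ over $\{0,\dots,\sigma-1\}$ is read once from left to right, with $n$ known in advance. Let $L$ be the length of its longest palindromic substring. With probability at least $1-\delta$, an algorithm must locate a palindrome of length at least $L-E$ (*additive error $E$*) or at least $L/(1+\varepsilon)$ (*multiplicative error $1+\varepsilon$*). Space is measured in bits in the worst case and includes stored random bits. Logarithms are binary.

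### Previous results

Berenbrink, Ergün, Mallmann-Trenn and Sadeqi Azer [3] introduced the problem. To my knowledge, the best bounds are those of Gawrychowski, Merkurev, Shur and Uznański [6]; see also [7]. Put $M=n/E$ or $M=\log n/\log(1+\varepsilon)$, respectively. For $\delta=1/n$, they prove that

$$\Omega\big(M\log\min\{\sigma,M\}+\log n\big)\ \text{ bits are necessary and }\ O(M\log n)\ \text{ bits suffice.}$$

Their lower bound assumes $E\le0.99n$ or $n^{-0.98}\le\varepsilon\le n^{0.49}$. Their algorithms run in real time. They store $\Theta(\log n)$-bit fingerprints even if constant failure probability is acceptable.

### New results

**Theorem 1.** Let $2\le\sigma\le n^{O(1)}$, $n^{-O(1)}\le\delta\le1/3$, and $w=\max\{1,\log_\sigma(1/\delta)\}$.

**(a)** For integer additive error $0\le E\le0.99n$, the optimal space is
$$\Theta\Big(\frac{n}{E+w}\log\frac1\delta+\log n\Big).$$

**(b)** For multiplicative error $1+\varepsilon$ with $0<\varepsilon\le1$, the optimal space is
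$$\Theta\Big(\frac1\varepsilon\,\log\Big(1+\frac{\varepsilon n}{w}\Big)\log\frac1\delta\Big).$$

**(c)** For $1<\varepsilon\le n^{0.99}$, the space is $\Omega\big(\frac{\log n}{\log(1+\varepsilon)}\log\frac1\delta+\log n\big)$. This is tight for constant $\delta$ by (b), and for $\delta=1/n$ by [6].

The lower bounds hold even if only the length is output. For a binary alphabet and constant $\varepsilon$, the comparison is as follows.

| Error | $\delta$ | Previous | New |
|---|---|---|---|
| additive, $E\ge\log n$ | $1/n$ | $\Omega(\frac nE+\log n)$, $O(\frac nE\log n)$ | $\Theta(\frac nE\log n)$ |
| $1+\varepsilon$ | $1/n$ | $\Omega(\log n)$, $O(\log^2n)$ | $\Theta(\log^2n)$ |
| additive, $E\ge\log n$ | $1/3$ | $O(\frac nE\log n)$ | $\Theta(\frac nE+\log n)$ |
| $1+\varepsilon$ | $1/3$ | $O(\log^2n)$ | $\Theta(\log n)$ |

Theorem 1 closes the gap of [6] throughout their parameter range. The new algorithms run in polynomial time, but not in real time. The case of unbounded $\varepsilon$ with intermediate $\delta$ remains open.

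**Credit.** The lower bound adapts the large-domain augmented indexing argument of Jayram and Woodruff [8], and uses a central block of zeros as in [6]. Karp–Rabin fingerprints [9] at checkpoints are used in [3, 6, 7]. Following individual centres and grouping them by periodicity appears in [3, 7] and rests on [2]. The new algorithmic point is that only $O(1)$ centres need to be followed at any time. This lets most checkpoints keep only $O(\log(1/\delta))$ bits.

## 2. Lower bounds

Let $Y=10001001$ and $\varphi(U)=Y\,U[1]\,Y\,U[2]\cdots U[|U|]\,Y$. In $\varphi(U)$, the factor $000$ occurs only inside the displayed copies of $Y$, and it is never preceded by $001$. So the reversal $Y^{\rm rev}=10010001$ does not occur. Every factor of length 16 contains $Y$. Hence $\varphi(U)$ has no palindrome longer than 15.

For $37+18|U|\le n$, let $S(U,V)$ be the length-$n$ prefix of
$$\varphi(U)^{\rm rev}\;0^{21}\;\varphi(V000\cdots).$$
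Writing lcp for the length of the longest common prefix, its longest palindrome has length
$$L=37+18\operatorname{lcp}(U,V000\cdots).\tag{1}$$
Indeed, a palindrome containing the unique factor $10^{21}1$ is centred on that factor, and the longest such palindrome has length (1). Any other palindrome either consists of zeros or is a palindrome of length at most 15 flanked by at most three zeros on each side. So it has length at most 21.

**An $\Omega(\log n)$ bound.** Let $X,X'\in\{0,1\}^m$ with $m=\lfloor n^{0.005}\rfloor$. Pad $X$ with zeros to a string $U$ of length $\lfloor(n-37)/18\rfloor$. Then $S(U,X')$ has $L>n-18$ if $X=X'$, and $L=O(m)$ otherwise. Every algorithm in Theorem 1 separates these cases. Its state after $\varphi(U)^{\rm rev}$ therefore gives a private-coin protocol for equality on $m$ bits. Such a protocol needs $\Omega(\log m)=\Omega(\log n)$ bits [10, Ch. 3].

**Lemma 2.** Let $d=\lceil w\rceil$. Let $37=L_0<L_1<\dots<L_M\le n$ be congruent modulo 18, with $L_i\ge L_{i-1}+18d$. Suppose that, for each $i$, no output length is valid both for some $L<L_{i-1}+18d$ and for some $L\ge L_i$. Then $\Omega((M+1)\log(1/\delta)+\log n)$ bits are needed.

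*Proof.* Taking the median of $O(1)$ independent copies reduces the failure probability to $\delta^4$. Let $k=\lceil1/\delta\rceil$, so $3\le k\le\sigma^d$. Choose $X_1,\dots,X_M$ independently and uniformly from $k$ fixed words of length $d$. Let $U$ consist of $M$ blocks, where block $i$ is $X_i$ padded with zeros to length $(L_i-L_{i-1})/18$. Let $\Pi$ be the memory state after $\varphi(U)^{\rm rev}$.

Given $\Pi$, the words $X_{<i}$, and a guess $X$, continue the stream with $V$ equal to the first $i-1$ blocks followed by $X$. By (1), $L\ge L_i$ if $X=X_i$, and $L<L_{i-1}+18d$ otherwise. Trying all guesses recovers $X_i$ with error probability at most $k\delta^4<0.1$. By Fano's inequality,
$$H(X_i\mid\Pi,X_{<i})\le0.47+0.1\log k\le\tfrac12\log k.$$
The chain rule gives $H(\Pi)\ge\frac M2\log k$. Combine this with the $\Omega(\log n)$ bound, using $\log(1/\delta)=O(\log n)$. ∎

For additive error, take $L_i=37+18i(d+E)$ with $M$ maximal. Then $M+1=\Omega(n/(E+w))$.

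For multiplicative error, let $L_i$ be the least integer congruent to 37 modulo 18 that is at least $(1+\varepsilon)(L_{i-1}+18d)$. With $D=36d(1+\varepsilon)/\varepsilon$, we have $L_i+D\le(1+\varepsilon)(L_{i-1}+D)$. For maximal $M$, this gives
$$M+1\ge\frac{\log\big(1+\frac{n-37}{37+D}\big)}{\log(1+\varepsilon)}.$$
If $\varepsilon\le1$, then $37+D=\Theta(w/\varepsilon)$. If $\varepsilon>1$, then $D=O(\log n)$. All lower bounds in Theorem 1 follow.

## 3. A general upper bound

Fix a power of two $1\le\lambda_0\le n$. The *scales* are the numbers $\lambda_0,2\lambda_0,4\lambda_0,\dots$ not exceeding $n$. Assign to each scale a power of two $e(\lambda)$ such that
$$1\le e(\lambda)\le\lambda,\qquad e(\lambda)\le e(2\lambda)\le2e(\lambda).$$
Put $N=\sum_\lambda\lambda/e(\lambda)$, where the sum is over all scales.

**Theorem 3.** There is a polynomial-time streaming algorithm using $O(N\log(1/\delta)+\log n)$ bits for which the following holds with probability at least $1-\delta$. The output is a palindrome. If $L\ge200\lambda_0$, its length is at least $L-26(e(\lambda)-1)$ for some scale $\lambda\le L$.

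*Proof of the upper bounds in Theorem 1.* A window of the last $m$ symbols finds all palindromes of length at most $m$ in $O(m\log\sigma+\log n)$ bits. We run such a window in parallel, with $m=200$ unless stated otherwise. Note that $w\log\sigma=\log(1/\delta)$ when $w>1$.

(a) If $w>\max\{1,E\}$, store the input. Otherwise let $e(\lambda)=\lambda_0$ be the largest power of two at most $\max\{1,E/200\}$. Then $N=O(n/(E+w))$. For $E<200$ the answer is exact. For $E\ge200$, either $L<200\lambda_0\le E$ or the error is at most $26\lambda_0\le E$.

(b) If $w>\max\{1,\varepsilon n\}$, store the input. Otherwise let $\lambda_0$ and $\varepsilon'$ be the largest powers of two at most $w$ and $\varepsilon/52$, respectively. Put $e(\lambda)=\max\{\lambda_0,\varepsilon'\lambda\}$. Then
$$N=\sum_\lambda\min\{\lambda/\lambda_0,\,1/\varepsilon'\}=O\big(\varepsilon^{-1}\log(1+\varepsilon n/w)\big).$$
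If $w>1$, use $m=\lceil200w/\varepsilon\rceil$, which costs $O(\varepsilon^{-1}\log(1/\delta)+\log n)$ bits. For $L>m$ the error is at most $\varepsilon L/2$, which suffices. The term $\log n$ is absorbed because $\varepsilon^{-1}\log(1+\varepsilon n/w)\ge\log(1+n/w)$. ∎

The rest of the paper proves Theorem 3.

## 4. Tools

Write $(a,t]$ for the occurrence $S[a+1..t]$. Its *centre* is $c=(a+t)/2$ and its *radius* is $t-c$. Time $t$ is the moment after $S[t]$ is read. The *mirror* of a centre $c$ at time $t$ is $2c-t$.

### Periodicity

A *run* with period $p$ is an interval $(l,r]$ of length at least $2p$, with smallest period $p$, that cannot be extended with this period. It is *palindromic* if it contains a palindrome of length at least $p$. In that case its two-sided periodic extension is symmetric about exactly the points of one coset of $\frac p2\mathbb Z$. We call these points its *axes*. We use three standard facts.

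**(P1)** If $(a,t]$ and $(a,t']$ are palindromes with $t<t'$, then $t'-t$ is a period of $(a,t']$. It is the smallest period if no palindromic prefix lies in between. Also, if two palindromes have centres $c\ne c'$, then any interval centred at $c$ and contained in both has period $2|c-c'|$.

**(P2)** If an interval with period $p'$ overlaps a run of period $p$ in at least $p+p'$ symbols, then it lies in the run and $p\mid p'$. This follows from the Fine–Wilf theorem [5].

**(P3)** Inside a palindromic run $(l,r]$, an interval centred at an axis is a palindrome, and every palindrome of length at least $p$ is centred at an axis. If an axis satisfies $l\le c<(l+r)/2$, then no palindrome $(y,t]$ centred at $c$ has $y<l$. Otherwise $S[l]$ would continue the period.

### Fingerprints

Choose a prime $q=n^{O(1)}$ larger than $\sigma$ and a sufficiently large multiple of $n^3/\delta$. For a random $x\in\mathbb F_q^*$, maintain
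$$A(t)=\sum_{i\le t}S[i]x^i,\qquad B(t)=\sum_{i\le t}S[i]x^{-i}.$$
The *key* of a centre $c$ is $\kappa(c)=A(\lfloor c\rfloor)+x^{2c+1}B(\lceil c\rceil)$. For an interval $(y,t]$ with centre $c$, each of
$$A(t)-A(y)=x^{2c+1}\big(B(t)-B(y)\big),\qquad A(y)=\kappa(c)-x^{2c+1}B(t)\tag{2}$$
holds identically in $x$ exactly when $(y,t]$ is a palindrome. For instance, the two sides of the second equation differ by $\sum_{y<i\le\lfloor c\rfloor}(S[2c+1-i]-S[i])x^i$.

These are $O(n^2)$ polynomials of degree at most $n$. So with probability at least $1-\delta/4$, no equation (2) holds for any non-palindrome. **Fix such an $x$ from now on.**

An *anchor* is a position $a$ stored with $A(a)$ and $B(a)$. It has a *hit* at time $t>a$ if $(a,t]$ is a palindrome. The first equation in (2) detects hits. The second then gives the key of the hit's centre.

## 5. The algorithm

The algorithm keeps a current scale, intended to be proportional to the longest palindrome seen so far. Anchors propose a few centres, which are then checked against short hashes of old fingerprints. Long runs have too many centres to follow. But only the middle of a run can extend beyond it, so it suffices to locate the two ends of the run.

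Use the constants
$$R=200,\qquad Q=12R,\qquad K=20Q,\qquad g=\lceil2\log K\rceil.$$
Let $\eta=2^{-b}$, where $b$ is $\lceil\log(1/\delta)\rceil$ plus a sufficiently large constant.

The algorithm *claims* that certain intervals are palindromes and outputs its longest claim. Every hit of every anchor is claimed. In each step, it first handles a round boundary if there is one, then updates the tables, then runs the existing testers, and finally processes the anchors.

### 5.1 Rounds, tables and testers

Time is divided into *rounds*. A round of scale $\lambda$ lasts $R\lambda$ steps. The first has scale $\lambda_0$, and after each round the scale stays the same or doubles. Write $\lambda(t)$ for the scale at time $\lfloor t\rfloor$, and put $e_t=e(\lambda(t))$. Between two doublings there is a complete round, so
$$\lambda(t')\le2\max\{\lambda(t),\,(t'-t)/R\}\qquad(t\le t').\tag{3}$$

For each scale $\mu\ge\lambda(t)$, a table $T_\mu$ has an entry for every multiple $y\ge0$ of $e(\mu)$ in $[t-K\mu,t]$. Positions are implicit. The *current table* is $T_{\lambda(t)}$. There are two types of entry.

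* If $\lambda(y)=\mu$, the entry is *strong*. It stores the *long tag* $((\alpha A(y)+\beta)\bmod q)\bmod2^{b_\mu}$, where $b_\mu=b+2\lceil\log(n/\mu)\rceil$. The elements $\alpha\in\mathbb F_q^*$ and $\beta\in\mathbb F_q$ are chosen at random once.
* Otherwise it is *weak*. It stores the $b$-bit *short tags* $h(\mu,y,i,A(y))$ for $i=0,\dots,Z$, and a counter of used tags. The constant $Z$ is fixed in Lemma 4 and the hash function $h$ in Section 7.

A *tester* is a centre $c$ stored with its key. At each time $t$ after its creation, it considers its mirror $y=2c-t$.

* If $y<0$ or $t-y>K\lambda(t)$, it stops.
* Otherwise, if $y$ is in its table, it hashes $\kappa(c)-x^{2c+1}B(t)$ and compares the result with a tag of $y$. On agreement it *passes* and claims $(y,t]$. On disagreement it stops.

A test is *true* if $(y,t]$ is a palindrome, and *false* otherwise. True tests always pass.

There are three kinds of tester: *candidates*, *scouts* and *trials*. Candidates and scouts use the current table. At a weak entry, they use a previously unused tag $i\ge1$. Trials use a saved copy of a table and, at weak entries, tag $0$.

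A candidate *survives* a round if it was inserted before that round and has not stopped by its end. At the end of a round:

1. If some candidate survived it, the scale doubles.
2. Among candidates that have survived at least $g$ rounds, one with the largest count is kept. The others are *evicted*.

A survivor of a round of scale $\lambda$ has passed a test in that round at radius at least $(R-1)\lambda$.

### 5.2 Probes

At the start of a round, and every $\lambda$ steps within it, the current position $a$ becomes an anchor called a *probe*. It lives for $162\lambda(a)$ steps. The centre of each of its hits is inserted as a candidate, unless the same probe made an insertion at most $\lambda(a)/K$ steps earlier. Duplicate candidates are allowed.

### 5.3 Sessions

Two separate sequences of *sessions*, fine and coarse, look for runs. Each sequence starts at time 0, and a new session starts when the previous one ends. A session starting at time $a$ keeps the anchor $a$. Its *gauge* is $\mu=e_a$ if it is fine, and $\mu=\lambda(a)$ if it is coarse.

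At time $a+4\mu$, let $t-p$ and $t$ be the times of the last two hits. If they exist, $p\le\mu$, and $t+p>a+4\mu$, then the session *locks*. Otherwise it ends. A locked session ends at the first time $t+ip$ without a hit, or at the end of the input.

By (P1), a locked session has found a palindromic run $(l,r]\supseteq(a,t]$ of period $p$. By (P1) and (P3), it ends at a time $r^+\in[r,r+p]$.

**Fine sessions.** A fine session keeps a second anchor $a^-$, its *guard*. This is the largest multiple of $\mu$ at most $a-5\mu$, or 0 if that multiple is negative. By (3), its fingerprints are available if we retain those of the last 13 times $t$ divisible by $e_t$.

The guard is active from time $a$ until $6\mu$ steps after the session ends. The centre of its first hit $(a^-,t]$ of length at least $20\lambda(t)$ is inserted as a candidate.

**Coarse sessions.** When a coarse session locks, the centre of its last hit becomes its *scout*. When the scout stops, with mirror $z$, the session saves $z$ and a copy of the current table.

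From then on, each axis $c$ between $a$ and the time of the last hit acts as a *trial* on that copy while
$$|2c-t-z|\le Kp.\tag{4}$$
A trial only remembers its longest claim, even after it stops. It is forgotten when it leaves the range (4).

When the session ends, the trials then in this range are *confirmed*. Their remembered claims are made, and their centres are inserted as candidates regardless of their test results. The scout and the copy are discarded.

The keys of these axes are computable. Continue $S$ periodically beyond the last hit, which does not change $\kappa(c)$. In the continued string, $(a,2c-a]$ is a palindrome. The increments of $B$ over successive periods form a geometric progression with ratio $x^{-p}$. So the values of $B$ at two consecutive hits determine its value at $2c-a$, and (2) gives the key.

### 5.4 Size

**Lemma 4.** In every execution:

1. Each round involves $O(1)$ candidates, scouts and coarse sessions, and $O(1)$ anchors and testers are stored at any time.
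2. Candidates and scouts test each table entry at most $Z$ times, for an absolute constant $Z$.
3. The current table contains weak entries only during the first $K\lambda$ steps at scale $\lambda$.
4. Apart from the description of $h$, the space is $O(Nb+\log n)$.

*Proof.* Each round meets $O(1)$ probes, and each probe makes $O(K)$ insertions. A coarse session started in the round lasts at least $4\lambda$ steps, unless the input ends. It has at most $2K+1$ trials at a time.

At most three guards are active at once. If a guard inserts at time $t$, its session covered $[t-14\lambda(t),t-6\lambda(t)]$. Sessions are disjoint, so guards make $O(1)$ insertions per round. All candidates but one were inserted in the last $g+1$ rounds. This proves 1.

An entry belongs to the current table during $O(1)$ rounds, and each tester tests it at most once. This proves 2. Part 3 follows from the definition of a strong entry.

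The short tags take $O(Nb)$ bits. Long tags occur only in the current table and in one saved copy. At scale $\mu$ they take $O\big(\frac{\mu}{e(\mu)}(b+\log\frac n\mu)\big)$ bits. This is $O(Nb)$, because more than $\log(n/\mu)$ scales each contribute at least $\mu/e(\mu)$ to $N$. Everything else takes $O(\log n)$ bits. ∎

## 6. Analysis with ideal tags

In the *ideal execution*, $h$ is a uniformly random function and false tests at strong entries always fail. The *history* is the sequence of test outcomes of candidates and scouts. It determines the scales, anchors, sessions, insertions and confirmed trials.

Tags with $i\ge1$ are used only once. Hence, **given the history so far, a false test by a candidate or scout passes with probability at most $\eta$.** The tags with $i=0$ are independent of the history.

### 6.1 Two deterministic lemmas

**Lemma 5.** Let $(l,r]$ be a palindromic run of period $p$. If $l\le t_1\le t\le r$ and $\lambda(t_1)\ge p$, then $t-t_1\le8R\lambda(t)$.

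*Proof.* Suppose three consecutive complete rounds of scale $\lambda$ lie in $[t_1,r]$. Consider the probe placed $3\lambda$ steps before the third round. It has a hit of length in $[2\lambda,3\lambda)$. So it inserts the centre of a hit of length in $[\lambda,3\lambda)$ before the third round starts.

By (P3), this centre is an axis. Its mirror stays at or after the start of the first round throughout the third round. So it survives the third round, and the scale doubles.

Thus at most $4R\lambda$ steps of $[t_1,t]$ have scale $\lambda$. Sum over $\lambda\le\lambda(t)$. ∎

**Lemma 6.** Fix one sequence of sessions, and let $\mu_1$ be the gauge a session would have if it started at time $t_1$. Let $(l,r]$ be a palindromic run of period $p\le\mu_1$, with $l\le t_1\le r-12\mu_1$. Then a session starting in $[l,t_1+4\mu_1]$ locks onto this run.

*Proof.* Consider the session in progress at $t_1$. If it locks onto this run, we are done. If it does not lock, it ends by $t_1+4\mu_1$. If it locks onto another run, that run has period at most $\mu_1$ and, by (P2), ends before $t_1+2\mu_1$. The session then ends by $t_1+3\mu_1$.

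In the last two cases, the next session starts in $(t_1,t_1+4\mu_1]$. By (3), its gauge $\mu$ lies in $[\mu_1,2\mu_1]$. Its first $4\mu$ symbols lie in the run, so it locks by (P3). ∎

### 6.2 Following one palindrome

Let $P=(u,v]$ be a palindrome with centre $c$ and radius $\rho$. Its *core*, if one exists, is the longest subinterval $(c-\rho',c+\rho']$ whose smallest period $p$ is at most $\rho'/K$. The core lies in a palindromic run $(l,r]$ with period $p$ and axis $c$.

If the core is not all of $P$, symmetry and maximality show that it equals $(l,r]$. If the core is $P$ and $P$ is a longest palindrome of $S$, then $(u-l)+(r-v)<p$, because the run contains a palindrome longer than $r-l-p$. In both situations,
$$u\le c-\rho'<l+p,\qquad|2c-l-r|<p.\tag{5}$$

Let $G(P)$ be the event that $P$ has no core, or that
$$\lambda\big(c-\rho'+(4Q+2)p\big)\ge p.$$
In words, the scale reaches the period early in the core.

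**Lemma 7.** There is an absolute constant $C_0$ with the following properties.

**(i)** For every palindrome $P$ and every history up to time $u$, the conditional probability that $G(P)$ holds and $\lambda(v)<\rho/Q$ is at most $C_0\eta$.

**(ii)** Let $P$ be a longest palindrome. Except with probability $C_0\eta$, if $G(P)$ holds and $\rho>81\lambda(c)$, then some claim has length at least $L-26(e_v-1)$.

*Proof.* Assume $G(P)$. If there is a core, let $t_1$ be the first time at or after $l$ with $\lambda(t_1)\ge p$. Then $t_1\le c-\rho'+(4Q+2)p\le c$. So $p\le\lambda(c)$, and Lemma 5 gives
$$t-c\le8R\lambda(t)\quad(c\le t\le r),\qquad \rho'\le(4Q+2)p+8R\lambda(c)\le5Q\lambda(c).\tag{6}$$
In particular, $\lambda(v)\ge\rho/Q$ if the core is $P$. The same is clear if $\rho\le81\lambda(c)$. We may therefore assume that $\rho>81\lambda(c)$, and in part (i) that $P$ is not its own core. Thus (5) applies whenever there is a core.

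Say that $c$ is *captured* if it is inserted at a time $t\le v$ with $t-c\le9R\lambda(t)$, and a claim with centre $c$ and radius at least $t-c-(e_v-1)$ is made.

**Step 1. Except with probability $\eta$, either $c$ is captured or the desired conclusions hold directly.**

Let $a_0$ be the last probe with $c-a_0\ge40\lambda(a_0)$. The probe at 0 qualifies, so $a_0$ exists. The next probe does not qualify, which gives $c-a_0<81\lambda(a_0)<\rho$. Thus $(a_0,2c-a_0]$ is a hit. If its centre is inserted, $c$ is captured.

Otherwise, by (P1), this hit has a period at most $\lambda(a_0)/K$. So the core exists and contains it. By (3), the hit has radius at least $20\lambda(c)$. Since $p\le\lambda(c)$, (P2) applies to the hit. Together with (5), we obtain
$$p\le\lambda(c)/K,\qquad c-l\ge20\lambda(c),\qquad r-c\ge20\lambda(c),\qquad t_1\le l+5Qp.\tag{7}$$

*Case A: $p<e_l$.* By Lemma 6, applied at time $l$, a fine session starting at some $a\in[l,l+4e_l]$ locks onto the run. Its gauge $\mu$ satisfies $p<e_l\le\mu\le e_c\le\lambda(c)$. Its guard satisfies $a-a^-<6\mu$, and either $a^-<l$ or $a^-=0$.

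Suppose first that $u\ge a^-$. Then $v\le r+(l-a^-)\le r+6\mu$, so (6) gives $\rho\le9R\lambda(v)$. The anchor $a$ has a hit of length greater than $r-p-a$. This falls short of $v-u$ by at most
$$p+2(a-a^-)\le13\mu\le26(e_v-1),$$
where we used $2\le\mu\le e_v$. Both conclusions hold.

Now suppose that $u<a^-$. Then $a^-<l$ and $c=(l+r)/2$. The guard has a hit with centre $c$ at time $t=2c-a^-<\min\{v,r+6\mu\}$. By (7) and (3), $\lambda(t)\le(t-c)/10$, so this hit is long enough to be inserted.

An earlier hit long enough to be inserted would have its centre in $[l+4\mu,c)$. That centre would be an axis left of the middle whose palindrome extends beyond $l$, contradicting (P3). So $c$ is inserted at time $t$. By (6), it is captured.

*Case B: $p\ge e_l$.* Put $\lambda_1=\lambda(t_1)$, so $p\le\lambda_1\le\lambda(c)$. Either $\lambda_1=\lambda(l)$ or $\lambda_1<2p$. In both cases $e(\lambda_1)\le2p$.

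By Lemma 6, a coarse session starting at some $a\in[l,t_1+4\lambda_1]$ locks onto the run. Its gauge $\mu$ is at least $p$, so $a\ge t_1$ and $\lambda_1\le\mu\le2\lambda_1$. Its scout is an axis
$$c_0\le a+2\mu\le t_1+8\lambda_1<(l+r)/2.$$
By (P3), the scout's tests are true exactly when its mirror is at least $l$. **Assume that its first false test fails.** This excludes probability at most $\eta$.

The scout's mirror is greater than $l-p$ when it is created, and equals $l-p$ at time $t_2=2c_0-l+p$. By (7),
$$t_2-l\le(10Q+1)p+16\lambda_1\le\min\{11Q\lambda_1,\,17\lambda(c)\}.$$
By (3), $\lambda(t_2)\le264\lambda_1$, and hence $e_{t_2}\le528p\le Qp$. During the $2e_{t_2}$ steps starting at $t_2$, the scale doubles at most once and the mirror meets a multiple of $2e_{t_2}$.

So the scout stops at a time $t_3$ with mirror $z$, where
$$t_3\le\min\{l+13Q\lambda_1,\,c\},\qquad l-3Qp\le z<l,\qquad e_{t_3}\le2Qp.$$
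The length limit cannot stop it earlier, because its interval has length at most $16Q\lambda_1<K\lambda_1$ throughout.

Let $I=[l-2p,\;l+p+e_{t_3}]$. The saved table contains every nonnegative multiple of $e_{t_3}$ in $I$. On the left, this follows from $t_3-K\lambda_1\le l-2p$. On the right, it follows from $p\le\mu\le(t_3-a)/4$ and from (3), which gives $e_{t_3}\le(t_3-a)/2$.

The interval $I$ lies strictly inside $[z-Kp,z+Kp]$. By (7), the mirror of $c$ enters the latter interval only after time $c+19\lambda(c)$. By then the table has been saved, and $c$ lies between $a$ and the last hit. By (5), the mirror of $c$ at the session's end $r^+$ lies in $(l-2p,l+p)$. Hence $c$ is a trial from before its mirror enters $I$ until $r^+$, and it is confirmed. By (6), its radius during this period is at most $9R\lambda(t)$, so the length limit does not stop it.

Put $y_0=\max\{u,2c-r^+\}$. By (5), the range $[y_0,y_0+e_{t_3})$ lies in $I$, so it contains a saved entry. The trial's tests up to this entry are true. It therefore yields a claim of radius at least $c-y_0-(e_v-1)$.

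If $v\le r^+$, then $y_0=u$ and $\rho\le9R\lambda(v)$, so both conclusions hold. Otherwise $c$ is captured at time $r^+$.

**Step 2. Except with probability $O(\eta)$, a captured centre is followed until time $v$.**

All its tests up to time $v$ are true, and each round it survives doubles the scale. So while it is present at a time $t\le v$, its radius is at most
$$(9R+R+2R)\lambda(t)=Q\lambda(t).$$
The three terms bound its initial radius, the rest of its insertion round, and all later rounds. Since $2Q<K$, it does not stop. It can be evicted only at the end of its $g$-th survived round, because if it is kept then, it has strictly the largest count afterwards.

The capture time in Step 1 is a stopping time. At the start of the $g$-th following round there are $O(1)$ candidates. **Assume that none of them passes its first false test in that round.** This excludes probability $O(\eta)$.

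Suppose $c$ is evicted by time $v$ in favour of a different centre $c'$. Let $\lambda'\ge\lambda(c)$ be the scale of the first round that $c$ survived. Both candidates survived that round, so the length limit gives $2|c-c'|\le K\lambda'$.

Both also passed true tests at radius at least $(R-1)2^{g-1}\lambda'$. By (P1), $P$ contains an interval centred at $c$ with radius at least $K^2\lambda'$ and a period at most $K\lambda'$. Hence the core exists and $\rho'\ge K^2\lambda'$. This contradicts (6).

Eviction in favour of a duplicate of $c$ is harmless. So a candidate with centre $c$ is present through time $v$, and $\rho\le Q\lambda(v)$.

Let $y$ be the least multiple of $e_v$ that is at least $u$. If the mirror reaches $y$ after the capture, then $y$ is tested and $(y,2c-y]$ is claimed. Otherwise the claim made at the capture has radius at least $\rho-2(e_v-1)$. Either claim suffices for (ii).

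In part (i), any core has $l>u$, so both excluded events concern tests after time $u$. Their probability bounds therefore hold conditionally on the history up to $u$. ∎

### 6.3 The recursion

The event $G(P)$ depends on success at smaller scales. A union bound over all scales would cost a factor $\log n$ in the failure probability. We avoid it because a core offers two disjoint chances to raise the scale.

**Lemma 8.** Let $\gamma=2C_0\eta\le1/2$. For every palindrome $P=(u,v]$ of radius $\rho$, conditionally on any history up to time $u$,
$$\Pr[\neg G(P)]\le\gamma^2,\qquad\Pr[\lambda(v)<\rho/Q]\le\gamma.$$

*Proof.* Use induction on the length of $P$. The first bound is trivial if there is no core. Otherwise put $s_0=c-\rho'\ge u$. By (P3), the core contains consecutive palindromes $(s_0,s_1]$ and $(s_1,s_2]$, each of length in $[2Qp,2Qp+p)$. They are shorter than $P$ and are determined by the input.

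If $G(P)$ fails, then both $\lambda(s_1)<p$ and $\lambda(s_2)<p$. Apply the induction hypothesis first at $s_0$, and then conditionally on the history up to $s_1$. This gives probability at most $\gamma^2$.

By Lemma 7(i), the second probability is at most $\gamma^2+C_0\eta\le\gamma$. ∎

### 6.4 Correctness of the output

Let $\lambda^*$ be the least scale with $K\lambda^*\ge L/2$. Testers can claim intervals of length at least $L/2$ only while the scale is at least $\lambda^*$. Put $\Lambda=\max\{\lambda_0,L/(R-1)\}$. Then $\lambda^*\le\Lambda=O(\lambda^*)$.

Until a candidate or scout passes a false test at a scale at least $\lambda^*$, the scale stays at most $\Lambda$. Indeed, a doubling from $\lambda\ge\lambda^*$ then certifies that $L\ge2(R-1)\lambda$.

There are $O(1)$ scales in $[\lambda^*,\Lambda]$. By Lemma 4, only $O(1)$ candidates and scouts meet weak entries at these scales, and each stops at its first failed test. So the probability of any such false pass is $O(\eta)$.

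Condition on a history without such a pass. Consider the sessions that use a saved table containing weak entries while the scale is at least $\lambda^*$. One of them may be in progress when the scale reaches $\lambda^*$. Each of the others saves its table during the first $K\lambda$ steps of some scale $\lambda\in[\lambda^*,\Lambda]$. So there are $O(1)$ such sessions, with $O(1)$ confirmed trials in total.

The first false test of each of these trials is determined by the history, and the tags with $i=0$ are independent of the history. All these tests therefore fail, except with probability $O(\eta)$.

Thus, with probability $1-O(\eta)$, the scale never exceeds $\Lambda$ and every claim arising from a test at a scale at least $\lambda^*$ is a palindrome. Hits are always palindromes.

* If $L<R\lambda_0$, then $\lambda^*=\lambda_0$, so the output is a palindrome.
* If $L\ge R\lambda_0$, fix a longest palindrome $(u,v]$. Its radius is $L/2>81\Lambda$. By Lemmas 7(ii) and 8, except with a further probability $O(\eta)$, some claim has length at least $L-26(e_v-1)\ge L/2$. The longest claim is then a palindrome of at least this length, and $\lambda(v)\le L$.

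For a sufficiently large constant in the definition of $b$, the ideal execution meets the guarantee of Theorem 3 with probability at least $1-\delta/4$.

## 7. Implementing the tags

**Short tags.** We use the small-bias generator of Alon, Goldreich, Håstad and Peralta [1]; see also [11]. From a seed of $O(\log(m/\theta))$ bits, it generates $m$ bits such that every fixed pattern on every set of positions has probability within $\theta$ of its uniform probability. Each bit is computable in polynomial time and in space linear in the seed length.

The table of $h$ has $m=n^{O(1)}$ bits. The output of the ideal execution is computed by a decision tree querying these bits. The tree first simulates the candidates and scouts, and then the confirmed trials. It makes no query for a true test or for a test at a strong entry. Every other test needs $2b$ queries.

By Lemma 4, only $O(1)$ of these testers meet weak entries of any one table $T_\mu$. Each meets $O(\mu/e(\mu))$ of them. So the tree has depth $k=O(Nb)$.

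Generate $h$ with $\theta=2^{-k}\delta/4$. Summing over the at most $2^k$ leaves, the failure probability changes by at most $\delta/4$. The seed has $O(Nb+\log n)$ bits.

**Long tags.** Fix $h$. The execution in which strong tests are exact does not depend on $(\alpha,\beta)$. In that execution, each candidate, scout or confirmed trial makes at most one false test at a strong entry.

There are $O(n/\mu)$ rounds of scale $\mu$. By Lemma 4, there are therefore $O(n/\mu)$ such tests on $T_\mu$ and its copies. By universality of the long-tag family [4], each has a collision with probability at most $2^{-b_\mu}\le\eta(\mu/n)^2$. The total collision probability is
$$\sum_\mu O(n/\mu)\,\eta\,(\mu/n)^2=O(\eta)\le\delta/4.$$
If no collision occurs, the real execution has the same history and the same output.

The four sources of failure are the choice of $x$, the ideal execution, the generator and the long tags. Each contributes at most $\delta/4$. By Lemma 4, the total space is $O(N\log(1/\delta)+\log n)$. This proves Theorem 3, and with it Theorem 1. ∎
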